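\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent\emph{Proof. }}
\newcommand{\cvd}{\hfill$\square$\bigskip}
\newcommand{\mm}{\mathcal M}
\newcommand{\bb}{\mathcal B}
\newcommand{\ar}{\mathcal A}
\newcommand{\XX}{\mathcal X}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\kkk}{\mathbb K}
\newcommand{\rrr}{\mathbb R}
\newcommand{\kh}{\mathbb{KH}}
\newcommand{\ch}{\mathbb{CH}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Minkowski and Willmore inequalities in complex, quaternionic and octonionic hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

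{\small\noindent{\bf Abstract:} We prove that geodesic balls are the unique minimizers of $\int H_+$ among all smooth bounded domains of given volume in the complex hyperbolic spaces of complex dimension at least three, in the quaternionic hyperbolic spaces and in the Cayley hyperbolic plane. This follows from a sharp Minkowski inequality between total mean curvature, area and volume. In all these spaces, and also in the complex hyperbolic plane, we find a mass which is monotone along every inverse mean curvature flow, and we prove a sharp Willmore inequality. In the complex hyperbolic plane the Minkowski inequality is obtained with an additional term. No symmetry, star-shapedness or convexity is assumed.}

\section{Introduction}

In \cite{Pi1,Pi2,Pi3} Pipoli studied the inverse mean curvature flow, and a class of nonhomogeneous flows modelled on it, in the complex and quaternionic hyperbolic spaces. He described the evolution of the star-shaped mean convex hypersurfaces which are invariant under the Hopf action. He also pointed out a basic obstacle: these spaces have no totally umbilical hypersurfaces, so the mass used by Hung and Wang \cite{HW} in the real case is of no help. His substitute detects limits which are not round, but it is only shown to be monotone up to an error.

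The same obstacle stands in the way of the main application of expanding flows, which is the proof of sharp geometric inequalities. In the Euclidean space the inverse mean curvature flow gives the Minkowski inequality for star-shaped mean convex hypersurfaces \cite{GL} and, by an argument of Huisken, for outward minimizing ones \cite{FS}. Agostiniani, Fogagnolo and Mazzieri \cite{AFM} found a version for arbitrary smooth domains. In the real hyperbolic space of dimension $m+1$, balls minimize $\int_{\partial\Omega}H-m|\Omega|$ for given area among horospherically convex domains \cite{WX}, star-shaped mean convex domains \cite{BGL}, outward minimizing domains when $m\le6$ \cite{PY}, and convex bodies \cite{WZ}. Related inequalities are in \cite{BHW,Ha}, and a Willmore inequality is in \cite{Hu}. The proofs by inverse mean curvature flow rest on the inequality $|A|^2\ge H^2/m$, which is strict on the geodesic spheres of the other rank one symmetric spaces. There the isoperimetric problem has recently been solved by Kalaj \cite{Ka}, but to our knowledge no lower bound for $\int H$ or $\int H^2$ in terms of area and volume which is attained by the geodesic spheres was known, even for convex Hopf-invariant hypersurfaces.

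Our goal is to prove such bounds. Let $\kkk$ be $\mathbb C$, $\mathbb H$ or $\mathbb O$ and let $n\ge2$, with $n=2$ if $\kkk=\mathbb O$. Let $\kh^n$ be the $\kkk$-hyperbolic space, with sectional curvature in $[-4,-1]$, and put
$$
a=\dim_{\rrr}\kkk-1,\qquad m=(a+1)n-1.
$$
The boundary of a geodesic ball $\bb_r$ of radius $r$ has mean curvature
$$
\hat H(r)=m\coth r+a\tanh r.
$$
By a \emph{domain} we mean a nonempty bounded open set $\Omega\subset\kh^n$ with smooth boundary $\mm$, not necessarily connected. The mean curvature $H$ of $\mm$ refers to the outward normal, and $H_+=\max\{H,0\}$. The least area which encloses $\Omega$ is
$$
\ar(\Omega)=\inf\left\{|\partial G|\ :\ G\text{ is a domain containing }\overline\Omega\right\}.
$$
We say that $\Omega$ is \emph{outward minimizing} if $\ar(\Omega)=|\mm|$; in this case $H\ge0$. Convex domains are outward minimizing. So are the domains considered in \cite{Pi1,Pi2,Pi3}, because the flow foliates their exterior by mean convex hypersurfaces. Our main result is the following Minkowski inequality.

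\begin{Theorem}\label{main}
Suppose that $\kh^n\ne\ch^2$ and let $K=m+3a+4a(a+4)$. Let $\Omega$ be a domain with boundary $\mm$.
\begin{itemize}
\item[(1)] If $|\partial\bb_r|=\ar(\Omega)$, then
$$
\int_{\mm}H_+\,d\mu-K|\Omega|\ \ge\ \hat H(r)|\partial\bb_r|-K|\bb_r|.
$$
\item[(2)] If $|\bb_r|=|\Omega|$, then
$$
\int_{\mm}H_+\,d\mu\ \ge\ \hat H(r)|\partial\bb_r|.
$$
\end{itemize}
In each case equality holds if and only if $\Omega$ is a geodesic ball.
\end{Theorem}

Next we define the \emph{mass} of a closed hypersurface $\mm$ by
$$
\mathfrak m(\mm)=\frac1{|\hat H'(r)|}\left(\hat H(r)^2-\frac1{|\mm|}\int_{\mm}H^2d\mu\right),\qquad\text{where }|\partial\bb_r|=|\mm|.
$$
In $\mathbb{RH}^3$ this formula gives a multiple of the Hawking mass divided by $|\mm|^{1/2}$.

\begin{Theorem}\label{will}
The following statements hold in every $\kh^n$, including $\ch^2$.
\begin{itemize}
\item[(1)] Along any smooth inverse mean curvature flow of closed embedded hypersurfaces with $H>0$ we have $\frac d{dt}\mathfrak m(\mm_t)\ge0$, with equality only if $\mm_t$ is a geodesic sphere.
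\item[(2)] If $\Omega$ is a domain with boundary $\mm$ and $|\partial\bb_r|=\ar(\Omega)$, then
$$
\int_{\mm}H_+^2\,d\mu\ \ge\ \hat H(r)^2|\partial\bb_r|.
$$
In particular $\mathfrak m(\mm)\le0$ if $\Omega$ is outward minimizing.
\item[(3)] Geodesic balls are the only minimizers of $\int_{\mm}H_+^2d\mu$ among the domains of given volume.
\end{itemize}
\end{Theorem}

For the total mean curvature, $\ch^2$ is a borderline case of our method. There we obtain a weaker inequality, which is still attained by the balls.

\begin{Theorem}\label{plane}
Let $\Omega\subset\ch^2$ be a domain with boundary $\mm$ and let $|\partial\bb_r|=\ar(\Omega)$. Then
$$
\int_{\mm}H_+\,d\mu+\frac13\int_{\{H>\hat H(r)\}}\frac{(H-\hat H(r))^2}{H}\,d\mu-14|\Omega|\ \ge\ \hat H(r)|\partial\bb_r|-14|\bb_r|,
$$
with equality if and only if $\Omega$ is a geodesic ball.
\end{Theorem}

We do not know whether the second integral can be removed. Nor do we claim that $K$ is the smallest coefficient for which Theorem \ref{main} (1) holds; the real case suggests $m+3a$.

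We describe the proof. In place of umbilicity we use a divergence identity on the hypersurface (Lemma \ref{yano}), which for $\kkk=\mathbb C$ is Yano's formula \cite{Ya} for the field $J\nu$. It gives a sharp lower bound for $\int|A|^2$, and hence the monotonicity of the mass. An integration by parts repairs a non-sharp pointwise inequality in a similar way in Munteanu's estimate for the spectrum of K\"ahler manifolds \cite{Mu}. The evolution of $\int H$ contains $\int|A|^2/H$ instead. So the identity has to be used with a weight, and this produces a term in $\nabla H$ which nothing controls. We therefore let the functional change along the flow. The volume term pays for a growing convex correction of the integrand $H$, whose evolution does control $\nabla H$. While this correction is still small, the error is stored in a multiple of the total curvature in the Hopf directions.

We rely on two external results: Kalaj's isoperimetric theorem, at present a preprint, and the elliptic regularization of the flow by Huisken and Ilmanen \cite{HI}. They are stated as Theorems \ref{iso} and \ref{HI}. The idea of controlling the volume along the flow by the isoperimetric inequality comes from \cite{BGL}, and level set monotonicity formulas are written as divergences also in \cite{AFM}. We need neither the regularity nor the asymptotic shape of the weak flow.

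Section \ref{pre} collects the algebraic facts and the evolution equations. The mass is treated in Section \ref{mass}. In Section \ref{point} we construct a vector field and estimate its divergence, and in Section \ref{fin} we integrate this estimate and prove the inequalities.

\section{Preliminaries}\label{pre}

\subsection{Geometry of hyperbolic spaces}

We write
$$
p=m-a,\qquad q=m+a,\qquad\Lambda=m+3a,
$$
so that the Ricci curvature is $-\Lambda$. Note that $p\ge a+1$, and that $p\ge4$ except in $\ch^2$.

A tangent space of $\kh^n$ can be identified with $\kkk^n$. The isotropy group is transitive on unit vectors and permutes the $\kkk$-lines; when $\kkk=\mathbb O$ these are $\{0\}\times\mathbb O$ and the subspaces $\{(\xi,c\xi):\xi\in\mathbb O\}$, $c\in\mathbb O$. For a unit vector $X$ let $\pi_X$ be the orthogonal projection onto the line $\kkk X$ through $X$. The Jacobi operator of $X$ equals $-4$ on $\kkk X\cap X^\perp$ and $-1$ on $(\kkk X)^\perp$. We use orthonormal frames and sum over repeated indices. Our sign convention makes $\bar R(X,X',X,X')$ the sectional curvature. Define $S$ by
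$$
\bar R_{ijkl}=-(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})-3S_{ijkl}.
$$
Then $S$ is parallel, it has the symmetries of a curvature tensor, and for unit $X$
\begin{equation}\label{SX}
S(\cdot,X,\cdot,X)=\pi_X-X\otimes X.
\end{equation}
The projections $\pi_X$ span the space $\mathcal J$ of the $\kkk$-Hermitian $n\times n$ matrices, acting on $\kkk^n$ from the left. Let $\Pi$ be the orthogonal projection from the space of all real symmetric endomorphisms onto $\mathcal J$.

\begin{Lemma}\label{proj}
For a symmetric endomorphism $A$ put $\tilde A_{il}=A_{il}+S_{iklj}A_{kj}$. Then $\tilde A=(a+1)\Pi A$. In particular $S_{iklj}A_{il}A_{kj}\le a|A|^2$.
\end{Lemma}
\proof
By linearity we may take $A=X\otimes X$ with $|X|=1$, and by isotropy $X=(1,0,\dots,0)$. Then $\tilde A=\pi_X\in\mathcal J$ by \eqref{SX}. The diagonal entries of any $M\in\mathcal J$ are real, so $\langle\pi_X,M\rangle=(a+1)\langle X\otimes X,M\rangle$.
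\cvd

The following functions of $r>0$ will be used throughout:
$$
\kappa=\coth r,\quad\tau=\tanh r,\quad\check H=m\kappa-a\tau,\quad E=-\hat H',\quad\gamma_0=\frac{2\tau}{\check H},\quad z=\frac{a(\kappa+\tau)}{\hat H}.
$$
The sphere $\partial\bb_r$ has principal curvatures $\kappa$ and $\kappa+\tau$, with multiplicities $p$ and $a$, and $|\partial\bb_r|'=\hat H|\partial\bb_r|$. We have $E=(\kappa-\tau)\check H>0$, so $\hat H$ decreases to $q$. The function $\gamma_0$ is increasing, and
\begin{equation}\label{elem}
\gamma_0<\frac2p\le1,\qquad\tau\check H\le m,\qquad\tau\hat H\le q,\qquad\frac am\le z\le\frac{2a}q<1.
\end{equation}
Moreover $\hat H^2-E-q^2=m(m-1)\sinh^{-2}r-a(a-1)\cosh^{-2}r$, hence
\begin{equation}\label{big}
\hat H^2-E>q^2>2\Lambda.
\end{equation}

\begin{Theorem}[{\cite[Theorem 1.1]{Ka}}]\label{iso}
A set of finite perimeter in $\kh^n$ with the same volume as $\bb_r$ has perimeter at least $|\partial\bb_r|$. Equality holds only if it is a geodesic ball, up to a null set.
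\end{Theorem}

\begin{Lemma}\label{hull}
If $\Omega$ is a domain, then $\ar(\Omega)>0$. If $|\partial\bb_r|=\ar(\Omega)$, then $|\Omega|\le|\bb_r|$, with equality if and only if $\Omega$ is a geodesic ball.
\end{Lemma}
\proof
Take domains $G_j\supset\overline\Omega$ with $|\partial G_j|\to\ar(\Omega)$. Theorem \ref{iso} gives $\ar(\Omega)>0$ and $|\Omega|\le\limsup|G_j|\le|\bb_r|$. If equality holds, then $G_j\to\Omega$ in $L^1$, so $|\partial\Omega|\le|\partial\bb_r|$ by lower semicontinuity, and $\Omega$ is a ball. Conversely, balls are outward minimizing.
\cvd

\subsection{Geometry of hypersurfaces in hyperbolic spaces}

We will need hypersurfaces both in $\kh^n$ and in $\kh^n\times\rrr$. In the second case $y$ is the coordinate on $\rrr$, the tensor $S$ is pulled back from the first factor, and for a unit normal $\nu$ we put $\varrho=1-\langle\nu,\partial_y\rangle^2$. In the first case $\varrho=1$. Let $A=\bar\nabla\nu=(h_{ij})$ be the shape operator, extended by $A\nu=0$. From now on Latin indices are tangent to the hypersurface and the index $0$ stands for $\nu$. We define
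\begin{gather*}
S_\nu=(S_{i0j0}),\qquad N=\langle S_\nu,A\rangle,\qquad Z_i=S_{ikj0}h_{kj},\\
Y=Y(A)=HN-\langle S_\nu,A^2\rangle-S_{iklj}h_{il}h_{kj}.
\end{gather*}
By \eqref{SX} we have $0\le S_\nu\le\mathrm{Id}$ and $S_{i0j0}\bar R_{i0j0}=-4a\varrho^2$.

In $\kh^n$ the endomorphism $S_\nu$ is the projection onto the \emph{vertical space} $\mathcal V=\kkk\nu\cap\nu^\perp$, of dimension $a$. The \emph{horizontal space} $\mathcal H=(\kkk\nu)^\perp$ has dimension $p$. Let $A_1:\mathcal V\to\mathcal H$ be the off-diagonal block of $A$ and let $A_2$ be the trace-free part of its $\mathcal H\times\mathcal H$ block. Given $r>0$, we compare $A$ with $\hat A=\kappa\,\mathrm{Id}_{\nu^\perp}+\tau S_\nu$, the shape operator of a sphere of radius $r$ with the same normal. It satisfies $|\hat A|^2=E+\Lambda$. Put
$$
w=\frac H{\hat H(r)},\qquad\delta=N-zH,\qquad B=A-w\hat A.
$$
Then $B$ is trace-free and $\delta=\langle S_\nu,B\rangle$.

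\begin{Lemma}\label{alg}
In $\kh^n$ we have
\begin{align}
|A|^2&=w^2|\hat A|^2+2\tau w\delta+|B|^2,& Y(A)&=ap\,w^2+\check Hw\delta+Y(B),\label{expand}\\
|B|^2&\ge\frac m{ap}\delta^2+2|A_1|^2+|A_2|^2,& Y(B)&=-\frac mp\delta^2+|A_1|^2-2|Z|^2+Y_2,\label{blocks}
\end{align}
where $-a|A_2|^2\le Y_2\le|A_2|^2$ and $|Z|^2\le a|A_1|^2$. In particular $Y(B)\le|B|^2$.
\end{Lemma}
\proof
Take $\nu=(1,0,\dots,0)$. The blocks of a Hermitian matrix with respect to $\kkk\nu\oplus\mathcal H$ (the two diagonal ones and the off-diagonal pair) are Hermitian, so $\Pi$ acts on each block separately. By definition $\tilde A\nu=N\nu-Z$. Since $\tilde A\in\mathcal J$, its first diagonal block is $N\,\mathrm{Id}$, and its block $\kkk\nu\to\mathcal H$ is the multiplication by the vector $-Z\in\kkk^{n-1}$, which is $|Z|$ times an isometric embedding. Put $L=H-N$. Lemma \ref{proj} gives
$$
\langle\tilde A,A\rangle=\frac{|\tilde A|^2}{a+1}=N^2+2|Z|^2+(a+1)\left(\frac{L^2}p+|\Pi A_2|^2\right).
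$$
The same identity for the off-diagonal blocks alone gives $2|Z|^2\le2\sqrt a\,|Z||A_1|$. Since $|A|^2-\langle S_\nu,A^2\rangle=|A_1|^2+L^2/p+|A_2|^2$, we obtain
$$
Y(A)=LN-\frac apL^2+|A_1|^2-2|Z|^2+Y_2,\qquad Y_2=|A_2|^2-(a+1)|\Pi A_2|^2.
$$
Now substitute $L=wp\kappa-\delta$ and $N=wa(\kappa+\tau)+\delta$, and note that $A$ and $B$ have the same $A_1$, $A_2$ and $Z$. The formulas for the norms follow because the traces of $B$ on $\mathcal V$ and $\mathcal H$ are $\delta$ and $-\delta$.
\cvd

\begin{Lemma}\label{yano}
On any hypersurface of $\kh^n$ or of $\kh^n\times\rrr$ we have
$$
\nabla_iZ_i=Y-J(\varrho),\qquad J(\varrho)=a(p+4)\varrho-4a\varrho^2.
$$
In particular $\int_{\mm}Y\,d\mu=ap|\mm|$ for every closed hypersurface $\mm$ of $\kh^n$.
\end{Lemma}
\proof
Since $S$ is parallel, $\nabla_i(S_{ikj0})=HS_{k0j0}-h_{ik}S_{i0j0}-h_{il}S_{iklj}$. Together with the Codazzi equation $\nabla_ih_{kj}-\nabla_kh_{ij}=\bar R_{ikj0}$, this gives $\nabla_iZ_i=Y-J$ with $J=-\frac12S_{ikj0}\bar R_{ikj0}$. If $i,k,j$ are allowed to run over a frame of the whole ambient space, the last expression becomes $J+4a\varrho^2$. By isotropy it is then a constant multiple of $\varrho$. On a geodesic sphere of $\kh^n$ we have $Z=0$ and $Y=ap$, so the constant is $a(p+4)$.
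\cvd

\subsection{Evolution equations}

We write the evolution equations in level set form. Let $U$ be a smooth function without critical points on an open subset of $\kh^n\times\rrr$, let $\nu=\bar\nabla U/|\bar\nabla U|$, and suppose that
\begin{equation}\label{level}
H=\dv\nu=|\bar\nabla U|.
\end{equation}
This means that the level sets of $U$ move by inverse mean curvature flow. The symbols $\dv$ and $\bar\nabla$ refer to the ambient space, and $\nabla$ refers to the level sets. Put $V=\bar\nabla_\nu\nu=\nabla\log H$.

\begin{Lemma}\label{evol}
We have:
\begin{itemize}
\item[(1)] $\dv V=\partial_\nu H+|A|^2-\Lambda\varrho$;
\item[(2)] $\dv Z=Y-J(\varrho)-\langle Z,V\rangle$;
\item[(3)] $\dv(N\nu-S_\nu V)=HN-\langle S_\nu,A^2\rangle+4a\varrho^2-3\langle Z,V\rangle$.
\end{itemize}
\end{Lemma}
\proof
A field $X$ tangent to the level sets satisfies $\dv X=\nabla_iX_i-\langle X,V\rangle$, so (2) follows from Lemma \ref{yano}. Choose the frame so that each $\bar\nabla_\nu e_i$ is normal. The usual variation formula for the shape operator, with speed $1/H$, becomes
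$$
\partial_\nu h_{ij}=\nabla_iV_j-V_iV_j-h_{ik}h_{kj}-\bar R_{i0j0}.
$$
Its trace is (1). Moreover $h_{ij}\partial_\nu(S_{i0j0})=2h_{ij}S_{ikj0}V_k=-2\langle Z,V\rangle$, and $\nabla_j(S_{i0j0})=Z_i$. Hence
\begin{align*}
\partial_\nu N&=S_{i0j0}(\nabla_iV_j-V_iV_j)-\langle S_\nu,A^2\rangle+4a\varrho^2-2\langle Z,V\rangle,\\
\dv(S_\nu V)&=S_{i0j0}(\nabla_iV_j-V_iV_j)+\langle Z,V\rangle,
\end{align*}
and (3) follows.
\cvd

In $\ch^n$ the integral of $N$ is a combination of Hermitian intrinsic volumes, whose first variations were computed in \cite{AGS}.

\section{Monotonicity of the mass}\label{mass}

The next inequality replaces $|A|^2\ge H^2/m$. Put $\beta=|\hat A|^2-ap\gamma_0$.

\begin{Proposition}\label{umb}
For every closed hypersurface $\mm$ of $\kh^n$ and every $r>0$,
$$
\int_{\mm}\left(|A|^2-|\hat A|^2\right)d\mu\ge\beta\int_{\mm}(w^2-1)\,d\mu+(1-\gamma_0)\int_{\mm}|B|^2d\mu.
$$
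\end{Proposition}
\proof
By \eqref{expand} and the definition of $\gamma_0$, the terms which are linear in $\delta$ cancel in $|A|^2-\gamma_0Y$. Since $Y(B)\le|B|^2$, we get $|A|^2-\gamma_0Y\ge\beta w^2+(1-\gamma_0)|B|^2$. Now integrate and use Lemma \ref{yano}.
\cvd

\noindent\emph{Proof of Theorem \ref{will} (1).}
Since $|\mm_t|=e^t|\mm_0|$, the radius in the definition of the mass satisfies $dr/dt=1/\hat H$. We have $E'=-2(\kappa-\tau)(m\kappa^2-a\tau^2)$ and, using $\kappa\tau=1$,
$$
\hat H(m\kappa^2-a\tau^2)=m^2\kappa^3+am(\kappa-\tau)-a^2\tau^3=\beta\check H.
$$
Hence $\frac d{dt}\hat H^2=-2E$ and $\frac d{dt}E=-2\beta E/\hat H^2$. Let $I$ be the mean value of $H^2$ on $\mm_t$. From $\partial_tH=-\Delta(1/H)-(|A|^2-\Lambda)/H$ and $\partial_td\mu=d\mu$ we get
$$
\frac{dI}{dt}=-\frac2{|\mm_t|}\int_{\mm_t}\left(\frac{|\nabla H|^2}{H^2}+|A|^2-\Lambda\right)d\mu.
$$
As $\mathfrak m=(\hat H^2-I)/E$, Proposition \ref{umb} gives
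$$
\frac d{dt}\mathfrak m(\mm_t)\ge\frac2{E|\mm_t|}\int_{\mm_t}\left(\frac{|\nabla H|^2}{H^2}+(1-\gamma_0)|B|^2\right)d\mu\ge0.
$$
If the derivative vanishes, then $B=0$ and $w$ is locally constant. Lemma \ref{yano} and \eqref{expand} give $w=1$ on each component, so $A=\hat A$. The inward normal exponential map at distance $r$ then has zero differential, and each component is a geodesic sphere of radius $r$. There is only one component because $|\mm_t|=|\partial\bb_r|$.
\cvd

\section{Pointwise estimates}\label{point}

\subsection{A vector field and its divergence}

Fix $r_0>0$ and, for $t\ge0$, define $r(t)$ by $|\partial\bb_{r(t)}|=e^t|\partial\bb_{r_0}|$. Let $U>0$ solve \eqref{level} and evaluate every function of $r$ at $r=r(U)$. With $w=H/\hat H$ and $\delta=N-zH$ as before, we have
\begin{equation}\label{dw}
\bar\nabla r=w\nu,\qquad\nabla w=wV,\qquad\hat H\partial_\nu w=\partial_\nu H+Ew^2.
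\end{equation}
The field $W=N\nu-S_\nu V-3Z-z(H\nu-V)$ has normal component $\delta$. By Lemma \ref{evol} its divergence is
\begin{equation}\label{divW}
\mathcal W=HN-\langle S_\nu,A^2\rangle-3Y-z(H^2-|A|^2)-z'\hat Hw^2+b(\varrho),
\end{equation}
where $b(\varrho)=3a(p+4)\varrho-8a\varrho^2-z\Lambda\varrho$. We write $b=b(1)=a(3p+4)-z\Lambda$. From \eqref{elem} we get
\begin{equation}\label{bb}
0\le b\le4ap.
\end{equation}

Let $x>0$, $\theta>0$, $\gamma\ge0$ and $\lambda\ge0$ be functions of $r\in[r_0,\infty)$, to be chosen. Put $\varphi(r,w)=w-1+\theta(r)\eta(w)$ and
\begin{equation}\label{field}
\XX=x\left(\hat H\varphi\,\nu-\varphi_wV+\lambda W+w\chi Z\right),
\end{equation}
where $\eta$ and $\chi$ are of one of the following two types:
$$
\text{(I)}\quad\eta=\frac{(w-1)^2}2,\quad\chi=\gamma;\qquad\qquad\text{(II)}\quad\eta=\frac{(w-1)_+^2}w,\quad\chi=\gamma\min\{1,w^{-2}\}.
$$
At $w=1$ we take derivatives from the left. Let $\DD=\hat H\partial_r+\hat H^2-E$, where the derivative is taken at fixed $w$. Lemma \ref{evol} and \eqref{dw} give
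\begin{align*}
\dv\left(x\hat H\varphi\,\nu-x\varphi_wV\right)&=w\DD(x\varphi)-x\varphi_w\left(|A|^2-Ew^2-\Lambda\varrho\right)-xw\theta\eta''|V|^2,\\
\dv(x\lambda W)&=(x\lambda)'w\delta+x\lambda\mathcal W,\\
\dv(xw\chi Z)&=xw\chi\left(Y-J(\varrho)\right)+xw^2\chi_w\langle Z,V\rangle.
\end{align*}
Completing the square, we have $w^2\chi_w\langle Z,V\rangle-w\theta\eta''|V|^2\le\Gamma|Z|^2$, where $\Gamma=\gamma^2/(2\theta)$ for type (II) with $w>1$, and $\Gamma=0$ otherwise. Therefore, for any function $k(r)$,
\begin{equation}\label{divX}
\dv\XX\le kx(1-w)+x\PP,
\end{equation}
where
\begin{equation}\label{defP}
\begin{split}
\PP={}&\frac wx\DD(x\varphi)-\varphi_w\left(|A|^2-Ew^2-\Lambda\varrho\right)+\frac{(x\lambda)'}xw\delta+\lambda\mathcal W\\
&+w\chi\left(Y-J(\varrho)\right)+\Gamma|Z|^2+k(w-1).
\end{split}
\end{equation}
We regard $\PP$ as a function of $r$, of a unit vector $\nu$ and of a symmetric endomorphism $A$ with $A\nu=0$ and trace $H\ge0$. We call $(\nu,A)$ \emph{cylindrical} if $\nu\perp\partial_y$ and $A\partial_y=0$. Lemma \ref{alg} applies to cylindrical pairs.

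Given $K_0\in(0,q^2]$, we put $k=\min\{K_0/x,q^2\}$ and we require that
\begin{equation}\label{ode}
\left\{\begin{array}{ll}
\DD x=x\left(2\Lambda+2b\lambda-2ap\gamma-k\right),&\quad x(r_0)=1,\\[2pt]
(x\lambda)'=x\left(2\tau-\gamma\check H+\Theta\lambda\right),&\quad\lambda(r_0)=0,
\end{array}\right.
\end{equation}
where $\Theta=3\check H-\hat H+2(\kappa+\tau)-2\tau z$. These equations make the shape operator of the sphere a critical point of $\PP$. The main result of this section is that it can be made a maximum.

\begin{Proposition}\label{key}
Consider the following three situations:
\begin{itemize}
\item[(a)] any $\kh^n$, type (I), $K_0\in(0,q^2]$ and $\theta\equiv1$;
\item[(b)] $\kh^n\ne\ch^2$, type (II), $K_0\in[K-1,K]$ and $\theta(r_0)$ any sufficiently small positive number;
\item[(c)] $\ch^2$, type (II), $K_0\in[13,14]$ and $\theta\equiv1/3$.
\end{itemize}
In each of them there are bounded, locally Lipschitz functions $x,\theta,\gamma,\lambda$ on $[r_0,\infty)$, with $\theta$ piecewise $C^1$, which solve \eqref{ode} and have the following properties:
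\begin{itemize}
\item[(1)] $x$ and $kx$ are nonincreasing, and $x(r)|\partial\bb_r|\to0$ as $r\to\infty$;
\item[(2)] $\PP\le0$ if $(\nu,A)$ is cylindrical;
\item[(3)] $\PP\le0$ if $H=0$.
\end{itemize}
\end{Proposition}

Case (b) makes sense because $K\le q^2$. Indeed $q^2-\Lambda$ increases with $n$ and equals $28$, $84$, $448$ in $\ch^3$, $\mathbb{HH}^2$, $\mathbb{OH}^2$, while $K-\Lambda$ equals $20$, $84$, $308$.

\subsection{Sufficient conditions on the coefficients}

For a cylindrical pair, substituting $A=w\hat A+B$ in \eqref{divW} gives
$$
\mathcal W=b(1-w^2)-\Theta w\delta-\langle S_\nu,B^2\rangle-3Y(B)+z|B|^2.
$$
The coefficient of $w^2$ is $-b$ because $W$ vanishes identically on a flow of geodesic spheres, where $w=1$ and $B=0$. By \eqref{expand} and the second equation in \eqref{ode}, we find that $\PP=I_0+I_1\delta+I_2$, with
\begin{equation}\label{III}
\begin{split}
I_0&=w\varphi\frac{\DD x}x+w\eta\hat H\theta'-\left(\Lambda\varphi_w+b\lambda-apw\chi\right)(w^2-1)+k(w-1),\\
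I_1&=-w\left(2\tau\theta\eta'+\check H(\gamma-w\chi)\right),\\
I_2&=-(\varphi_w-z\lambda)|B|^2+(w\chi-3\lambda)Y(B)-\lambda\langle S_\nu,B^2\rangle+\Gamma|Z|^2.
\end{split}
\end{equation}
Let $c=10,\ 32,\ 96$ for $a=1,\ 3,\ 7$ respectively. These values satisfy
\begin{equation}\label{cc}
\frac{(3a+1)^2}{16c}\le\frac13,\qquad18a+\frac{(3a-1)^2}8\le2c.
\end{equation}

\begin{Lemma}\label{suff}
Consider type (II), and suppose that at some $r$ the differential equations in \eqref{ode} hold together with
\begin{gather}
0\le12\lambda\le\gamma\le\min\left\{1,\ 2\gamma_0,\ 6\sqrt{\theta/c}\right\},\qquad3(a+1)\lambda\le1,\label{h1}\\
k-\Lambda\ge\max\left\{\hat H\theta',\ 6a\theta+\tfrac73ap\gamma\right\}.\label{h2}
\end{gather}
Then properties (2) and (3) of Proposition \ref{key} hold at $r$.
\end{Lemma}
\proof
By \eqref{bb} and \eqref{h1} we have
\begin{equation}\label{small}
b\lambda\le\tfrac13ap\gamma,\qquad\theta\ge4c\lambda^2,\qquad\gamma\check H\le4\tau.
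\end{equation}
We begin with a cylindrical pair. When $w>1$ we write $v=1/w$, so that $\eta'=1-v^2$ and $w\chi=\gamma v$.

\medskip\noindent\emph{Step 1: the quadratic terms.} Put $f=\varphi_w-z\lambda$, $\omega=w\chi-3\lambda$ and $F=f+a\omega$. Then $f\ge1-\lambda+\theta\eta'>0$ and $\omega\le1-3\lambda\le f$. Using \eqref{blocks} and $\langle S_\nu,B^2\rangle\ge|A_1|^2$, we get
\begin{equation}\label{I2}
I_2\le-\frac m{ap}F\delta^2+\left[\omega Y_2-f|A_2|^2\right]+\left[(\Gamma-2\omega)|Z|^2-(2f-\omega+\lambda)|A_1|^2\right].
\end{equation}
We have $F\ge1-(3a+1)\lambda+\theta\eta'+aw\chi$. For $w\le1$ this lower bound is affine in $w$, positive at $w=0$ and at least $1$ at $w=1$. For $w>1$ it is concave in $v$, and its value at $v=0$ is at least
$$
1-(3a+1)\lambda+4c\lambda^2\ge1-\frac{(3a+1)^2}{16c}\ge\frac23.
$$
Hence $F>0$, and more precisely
\begin{equation}\label{FF}
F\ge w\quad\text{if }w\le1,\qquad F\ge\tfrac23\quad\text{if }w>1.
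\end{equation}
Since $\omega\le f$, $-a\omega\le f$ and $-a|A_2|^2\le Y_2\le|A_2|^2$, the first bracket in \eqref{I2} is nonpositive. The second one is affine in $|Z|^2\in[0,a|A_1|^2]$ and nonpositive for $Z=0$. At the other endpoint it is nonpositive provided that
$$
a\Gamma\le2-(6a-2)\lambda+2\theta\eta'+(2a-1)w\chi.
$$
For $w\le1$ this holds because $\Gamma=0$ and $3(a+1)\lambda\le1$. For $w>1$ we have $a\Gamma\le18a/c$. The right hand side is concave in $v$, it is at least $2$ at $v=1$, and at $v=0$ it is at least
$$
2-(6a-2)\lambda+8c\lambda^2\ge2-\frac{(3a-1)^2}{8c}\ge\frac{18a}c,
$$
by \eqref{cc}. So the second bracket is nonpositive too. Maximizing in $\delta$, we conclude that
\begin{equation}\label{red}
\PP\le I_0+\frac{ap}{4mF}I_1^2.
\end{equation}

\medskip\noindent\emph{Step 2: the case $w\le1$.} From \eqref{III} and \eqref{ode} we get
$$
I_0=(w-1)^2(\Lambda+b\lambda-k+ap\gamma w),\qquad I_1=w(w-1)\gamma\check H.
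$$
By \eqref{small} and \eqref{elem}, $(\gamma\check H)^2\le4m\gamma$. Thus \eqref{FF}, \eqref{red} and \eqref{h2} give
$$
\PP\le(w-1)^2\left(\Lambda-k+\tfrac73ap\gamma\right)\le0.
$$

\medskip\noindent\emph{Step 3: the case $w>1$.} Now $w\eta=(w-1)^2$, and we find
\begin{align*}
\frac{I_0}{(w-1)^2}&=\Lambda+b\lambda-k-ap\gamma(2+v)+\hat H\theta'+\theta\left(\frac{\DD x}x-\Lambda(1+v)^2\right)\\
&\le\hat H\theta'+\tfrac13(1+2\theta)ap\gamma-(1+\theta)(k-\Lambda+2ap\gamma),\\
\frac{I_1^2}{(w-1)^2}&=\left(2\tau\theta(1+v)+\gamma\check H\right)^2\le16\theta^2+4(1+2\theta)m\gamma.
\end{align*}
Since $F\ge2/3$ and $p\le m$, the last term of \eqref{red} is at most $(w-1)^2\left(6a\theta^2+\frac32(1+2\theta)ap\gamma\right)$. Adding, and using \eqref{h2},
$$
\frac{\PP}{(w-1)^2}\le\left(\hat H\theta'-k+\Lambda\right)+\theta\left(6a\theta+\tfrac53ap\gamma-k+\Lambda\right)\le0.
$$

\medskip\noindent\emph{Step 4: arbitrary pairs with $H=0$.} In this case Lemma \ref{proj} gives
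$$
-\langle S_\nu,A^2\rangle-3Y=2\langle S_\nu,A^2\rangle+3S_{iklj}h_{il}h_{kj}\le(3a+2)|A|^2.
$$
By \eqref{defP} and \eqref{divW},
$$
\PP\le-\left(1-3(a+1)\lambda\right)|A|^2+\Lambda\varrho+\lambda b(\varrho)-k.
$$
The function $\Lambda\varrho+\lambda b(\varrho)$ is increasing on $[0,1]$, because $z\lambda\le1$ and $3(p+4)\ge16$. Hence $\PP\le\Lambda+b\lambda-k\le0$.
\cvd

\subsection{Choice of the coefficients}

The simplest solution of the second equation in \eqref{ode} is $\gamma=\gamma_0$, $\lambda=0$. It violates \eqref{h1} when $\theta$ is small, and this is the reason for introducing $\lambda$.

\begin{Lemma}\label{ramp}
Suppose that $p\ge4$ and let $s_0\in(0,4/9)$. Define $s(r)$ by $\hat Hs'=pq$, $s(r_0)=s_0$, and put
$$
\sigma=\min\left\{\sqrt s,\ \frac23\right\},\qquad\theta=\frac{c\sigma^2}{p^2},\qquad\gamma=\min\left\{\frac{6\sigma}p,\ \gamma_0+6\lambda\right\}.
$$
Then the solution $(x,\lambda)$ of \eqref{ode} exists on $[r_0,\infty)$, with $x>0$, and it satisfies \eqref{h1}.
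\end{Lemma}
\proof
The system is locally Lipschitz for $x>0$. Its second equation reads
$$
\lambda'=\check H(\gamma_0-\gamma)+\left(\Theta-\frac{x'}x\right)\lambda.
$$
Since $\gamma_0-\gamma\ge-6\lambda$, we have $\lambda\ge0$, and therefore $0<p\gamma\le4$. From $k\le\hat H^2$ and $\Lambda=p+4a$ we get
$$
-\hat H\frac{x'}x=\hat H^2-E+k-2\Lambda-2b\lambda+2ap\gamma\le2\hat H^2-2p.
$$
Moreover $\tau z\hat H+p=m+a\tau^2=\tau\hat H$. It follows that
$$
\Theta-\frac{x'}x\le3\check H+\hat H+2\kappa=6\check H-\left((2m-2)\kappa-4a\tau\right)\le6\check H,
$$
because $m\ge2a+1$. Hence $\lambda'\le\check H\left(\gamma_0+6\lambda-6\sigma/p\right)_+$. Put $l=p\lambda/2$ and $g=p\gamma_0/2<1$. As $\check H=p\tau/g$ and $\tau\hat H\le q$, this gives
$$
\frac{dl}{ds}\le\left(1-\frac{3\sigma-6l}g\right)_+.
$$
As long as $l\le\sigma/4$, we deduce
\begin{equation}\label{dl}
\frac{dl}{ds}\le\left(1-\frac{3\sqrt s}{2g}\right)_+\le\left(1-\frac32\sqrt s\right)_+.
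\end{equation}
Integrating from $s_0>0$ we obtain $l<\sigma^2(1-\sigma)\le\sigma/4$. By continuity, $l\le\sigma/4$ and \eqref{dl} hold as long as the solution exists. Then $\lambda$ and $x'/x$ are bounded, so the solution is global. Since $g$ is increasing, the first inequality in \eqref{dl} also gives
$$
l(s)\le\int_0^\infty\left(1-\frac{3\sqrt t}{2g(s)}\right)_+dt=\frac4{27}g(s)^2.
$$
We have shown that $12\lambda\le6\sigma/p=6\sqrt{\theta/c}$ and $\lambda\le\frac4{27}\gamma_0$. Consequently
$$
12\lambda\le\gamma\le\frac{17}9\gamma_0\le\frac{34}{9p}<1,\qquad3(a+1)\lambda\le3p\lambda\le\frac89,
$$
and \eqref{h1} follows.
\cvd

\noindent\emph{Proof of Proposition \ref{key}.}
In cases (a) and (c) take $\gamma=\gamma_0$ and $\lambda=0$, and let $x$ solve \eqref{ode}. In case (b) use Lemma \ref{ramp}, where $\theta(r_0)=cs_0/p^2$.

In every case $b\lambda\le ap\gamma$, so $\DD x\le(2\Lambda-k)x$. By \eqref{big}, $\hat Hx'\le-kx$. Thus $x$ decreases, $k\ge K_0$, $x\to0$, and $kx=\min\{K_0,q^2x\}$ is nonincreasing. For large $r$ we have $k=q^2$ and
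$$
\left(x\hat H|\partial\bb_r|\right)'=|\partial\bb_r|\,\DD x\le-(q^2-2\Lambda)\,x|\partial\bb_r|.
$$
This proves (1).

In case (a) we have $\varphi=(w^2-1)/2$, and \eqref{III} becomes
$$
I_0=-\frac k2(w-1)^2(w+2),\qquad I_1=0,\qquad I_2=w\left(\gamma_0Y(B)-|B|^2\right)\le0.
$$
This gives (2). If $H=0$, then $\PP=-k$, which gives (3).

In the other two cases we apply Lemma \ref{suff}. In case (b) only \eqref{h2} has to be checked. For $a=1,3,7$ we have respectively $p\ge4,4,8$ and $k-\Lambda\ge19,83,307$. On the other hand $\hat H\theta'\le cq/p\le15,80,264$. Also $\theta\le4c/(9p^2)\le1$ and $p\gamma\le4$, so $6a\theta+\frac73ap\gamma\le16a\le k-\Lambda$. In case (c) we have $\gamma<1<6\sqrt{1/30}$, which gives \eqref{h1}, and $k-\Lambda\ge7>2+\frac{14}3$, which gives \eqref{h2}.
\cvd

\section{Integral estimates and proof of the inequalities}\label{fin}

Let $\Omega$ be a domain. In this section $\nu_0$ and $H_0$ denote the outward normal and the mean curvature of $\mm=\partial\Omega$, and $r_0$ is defined by $|\partial\bb_{r_0}|=\ar(\Omega)$. Take the coefficients given by Proposition \ref{key}, and for $h\ge0$ put
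$$
\Psi(h)=\frac{h^2}{2\hat H(r_0)}\ \text{ in case (a)},\qquad\Psi(h)=h+\theta(r_0)\frac{(h-\hat H(r_0))_+^2}h\ \text{ in cases (b), (c)}.
$$
The function $\Psi$ is convex and nondecreasing, with $\Psi(0)=0$. At $r=r_0$ we have $\hat H\varphi=\Psi(H)-\Psi(\hat H)$ and $\varphi_w=\Psi'(H)$.

\begin{Proposition}\label{int}
In each of the cases (a), (b), (c),
$$
\int_{\mm}\Psi\left((H_0)_+\right)d\mu-K_0|\Omega|\ge\Psi\left(\hat H(r_0)\right)|\partial\bb_{r_0}|-K_0|\bb_{r_0}|.
$$
\end{Proposition}

Filling the bounded components of the complement of $\Omega$ does not change $\ar(\Omega)$ and does not increase the left hand side. So in the proof we assume that this complement is connected.

\subsection{The regularized flow}

Fix a point $o$, let $\rho$ be the distance from it, and consider balls centred at $o$. The function $\log|\partial\bb_\rho|$ is a proper solution of the level set flow, smooth and without critical points away from $o$. Using it as the subsolution in \cite[Lemmas 3.4 and 3.5]{HI}, which hold in every dimension, we have the following result.

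\begin{Theorem}[\cite{HI}]\label{HI}
There are a constant $C_0$, a sequence $\ep\to0$, radii $R_\ep\to\infty$ and smooth functions $u=u_\ep$ on $\overline{\bb}_{R_\ep}\setminus\Omega$ such that
$$
\dv\frac{\bar\nabla u}{\sqrt{|\bar\nabla u|^2+\ep^2}}=\sqrt{|\bar\nabla u|^2+\ep^2},\qquad u=0\ \text{ on }\mm.
$$
Moreover $u\ge\max\{-\ep,\ \log|\partial\bb_\rho|-C_0\}$, and $|\bar\nabla u|\le C_0$ on $\bb_{R_\ep-1}\setminus\Omega$.
\end{Theorem}

In particular, for every $t$ the sets $\{u\le t\}$ lie in a fixed compact set. All limits below are taken along a subsequence $\ep\to0$, and integrals with no indicated measure are volume integrals outside $\Omega$.

The function $U=u-\ep y$ solves \eqref{level}. From now on $\nu,H,A,V,Z$ refer to its level sets. They do not depend on $y$, and
$$
H=\sqrt{|\bar\nabla u|^2+\ep^2},\qquad\nu=X-\frac\ep H\partial_y,\qquad X=\frac{\bar\nabla u}H,\qquad\bar\nabla u=H\nu+\ep\partial_y.
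$$
Differentiating $\langle\nu,\partial_y\rangle=-\ep/H$ along the level sets gives
\begin{equation}\label{Ay}
A\partial_y=\frac\ep HV.
\end{equation}
A field which does not depend on $y$ has the same divergence as its component tangent to $\kh^n$, so we can apply the divergence theorem in $\kh^n\setminus\Omega$.

On $\mm$ we have $X=\alpha\nu_0$, where $1-\alpha^2=\ep^2/H^2$. We will need two boundary fluxes:
\begin{equation}\label{flux}
\langle H\nu-V,\nu_0\rangle=\alpha^2H_0,\qquad H|\langle Z,\nu_0\rangle|\le C\ep.
\end{equation}
For the first one, note that $\langle X\dv X-\bar\nabla_XX,\nu_0\rangle=\alpha\dv_{\mm}(\alpha\nu_0)$. For the second one, the components of $\nu$ and $\nu_0-\alpha\nu$ tangent to $\kh^n$ are $\alpha\nu_0$ and $(1-\alpha^2)\nu_0$, so $\langle Z,\nu_0\rangle=-\alpha(1-\alpha^2)\langle S_{\nu_0},A\rangle$. The last factor involves only the restriction of the form $A$ to $T\mm$, which is $\alpha$ times the second fundamental form of $\mm$. Since $H\ge\ep$, the estimate follows.

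\begin{Lemma}\label{limits}
For $t>0$ let $G_t=\overline\Omega\cup\{u<t\}$.
\begin{itemize}
\item[(1)] If $g$ is bounded, piecewise continuous and zero for large $t$, then
$$
\int g(u)H\to\ar(\Omega)\int_0^\infty g(t)e^tdt.
$$
In particular $\int_{\{u\le0\}}H\to0$.
\item[(2)] $\limsup|G_t|\le|\bb_{r(t)}|$.
\item[(3)] $\int_{\mm}\alpha\,d\mu\to\ar(\Omega)$ and $\int_{\mm}\alpha_-\,d\mu\to0$, where $\alpha_-=\max\{-\alpha,0\}$.
\item[(4)] Put $\mathcal E=1+|A|^2+H|V|^2$. Then $\limsup\int_{\{u<T+1\}}\mathcal E\le Ce^T$, with $C$ independent of $T>0$.
\end{itemize}
\end{Lemma}
\proof
We may assume that $\int_{\mm}\alpha\,d\mu$ converges to some number $\ar'$. Since $\dv X>0$ and $|X|\le1$, the divergence theorem gives $\ar'\le|\partial G|$ for every domain $G\supset\overline\Omega$. So $\ar'\le\ar(\Omega)$.

Let $\psi(t)=\int_t^\infty g(s)e^{s-t}ds$. Since $\langle X,\bar\nabla u\rangle=H-\ep^2/H$, we have $\dv(\psi(u)X)=-g(u)H+O(\ep)$. Integration gives (1) with $\ar'$ in place of $\ar(\Omega)$. By the coarea formula and Sard's theorem, for any $t,h>0$ there are regular values $t_\ep\in(t,t+h)$ with $\limsup|\partial G_{t_\ep}|\le\ar'e^{t+h}$. As $G_{t_\ep}\supset\overline\Omega$, this implies $\ar(\Omega)\le\ar'$, which proves (1) and the first part of (3). Applying Theorem \ref{iso} to $G_{t_\ep}\supset G_t$ and letting $h\to0$, we get (2).

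If $-t<0$ is a regular value of $u$, then $\int_{\{u=-t\}}|X|\,d\mu=\int_{\{u<-t\}}H$. For fixed $\ep$ and $t\to0$, these level sets converge smoothly to $\mm$ near each point where $\alpha<0$. Hence $\int_{\mm}\alpha_-\,d\mu\le\int_{\{u<0\}}H$, which tends to $0$.

For (4) consider $\XX_0=(H+H^2)\nu-(1+2H)V$. As $H$ is bounded, Lemma \ref{evol} and \eqref{flux} give
$$
\dv\XX_0\le C-\mathcal E,\qquad|\langle\XX_0,\bar\nabla u\rangle|\le C\sqrt{\mathcal E},\qquad|\langle\XX_0,\nu_0\rangle|\le C\ \text{ on }\mm.
$$
Let $\zeta$ be a cutoff function with $\zeta=1$ on $(-\infty,T+1]$, $\zeta=0$ on $[T+2,\infty)$ and $|\zeta'|\le2$. Integrating $\dv(\zeta(u)^2\XX_0)$ and using Young's inequality, we obtain $\int\zeta(u)^2\mathcal E\le C(1+|G_{T+2}|)$. Now use (2) and $|\bb_r|\le|\partial\bb_r|$.
\cvd

\noindent\emph{Proof of Proposition \ref{int}.}
Define $\XX$ by \eqref{field}, but with $r=r(u_+)$ in place of $r(U)$. Then $\XX$ is locally Lipschitz and does not depend on $y$. Fix $T>0$ and a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $(-\infty,T]$, $\zeta=0$ on $[T+1,\infty)$ and $|\zeta'|\le2$. We have
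\begin{equation}\label{stokes}
-\int_{\mm}\langle\XX,\nu_0\rangle\,d\mu=\int\zeta(u)\dv\XX+\int\zeta'(u)\langle\XX,\bar\nabla u\rangle.
\end{equation}
In the first two steps we work on $\{u<T+1\}$, and the constants may depend on $T$.

\medskip\noindent\emph{Step 1: we claim that $\PP\le C\ep^{1/4}\mathcal E$.} By \eqref{defP}, $\PP$ is a polynomial of degree at most two in $A$. Its coefficients are polynomials in $\nu$, whose own coefficients are bounded functions of $(r,w)$, uniformly Lipschitz in $w$ near $w=0$.

Suppose that $H\ge\sqrt\ep$. Then $|\langle\nu,\partial_y\rangle|\le\sqrt\ep$, and $|A\partial_y|\le\ep^{1/4}\sqrt{\mathcal E}$ by \eqref{Ay}. Let $\nu'=X/|X|$. Let $A'$ be the compression of $A$ to $\{\nu,\partial_y\}^\perp$, plus the multiple of the identity of this subspace which makes the trace equal to $H$. The pair $(\nu',A')$ is cylindrical and has the same $w$. Moreover $|\nu-\nu'|\le C\sqrt\ep$ and $|A-A'|\le C\ep^{1/4}\sqrt{\mathcal E}$. The claim follows from Proposition \ref{key} (2).

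If $H<\sqrt\ep$, we keep $\nu$ and replace $A$ by its trace-free part on $\nu^\perp$. This changes $A$ and $w$ by $O(\sqrt\ep)$, and the claim follows from Proposition \ref{key} (3).

\medskip\noindent\emph{Step 2: the divergence term.} Inequality \eqref{divX} was derived from $\bar\nabla r=w\nu$. With our present choice of $r$ it holds almost everywhere with the additional term $\langle\partial_r\XX,\bar\nabla r-w\nu\rangle$, where $\partial_r$ is taken with $\nu,A,V$ fixed. On $\{u>0\}$ we have $\bar\nabla r-w\nu=\ep\partial_y/\hat H$, so this term is at most $C\ep(1+|A|+|V|)\le C\sqrt{\ep\mathcal E}$. Almost everywhere on $\{u\le0\}$ we have $\bar\nabla r=0$, so it is at most $CH(1+|A|)$. In both cases its integral tends to zero, by Lemma \ref{limits} (1), (4) and the Cauchy--Schwarz inequality.

For $t\ge0$ put $\xi(t)=\zeta(t)\,(kx)(r(t))$. This function is nonincreasing, it has compact support, and $\xi(0)=K_0$. By Step 1,
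$$
\int\zeta(u)\dv\XX\le\int\xi(u_+)(1-w)+o(1).
$$
Fubini's theorem gives
$$
\int\xi(u_+)=\int_0^\infty(-\xi'(t))\left(|G_t|-|\Omega|\right)dt.
$$
Since $\frac d{dt}|\bb_{r(t)}|=\ar(\Omega)e^t/\hat H(r(t))$, Lemma \ref{limits} (1) gives
$$
\int\xi(u_+)\,w\to\int_0^\infty(-\xi'(t))\left(|\bb_{r(t)}|-|\bb_{r_0}|\right)dt.
$$
By Lemma \ref{limits} (2) and Fatou's lemma we conclude that
\begin{equation}\label{bulk}
\limsup\int\zeta(u)\dv\XX\le K_0\left(|\bb_{r_0}|-|\Omega|\right).
\end{equation}

\medskip\noindent\emph{Step 3: the cutoff term.} The functions $\hat H,1/\hat H,\theta,\gamma,\lambda,z$ are bounded on $[r_0,\infty)$, and $|\bar\nabla u|\le H\le C_0+1$. Hence $|\langle\XX,\bar\nabla u\rangle|\le Cx\sqrt{\mathcal E}$, with $C$ independent of $T$. By Lemma \ref{limits} (4), the upper limit of the last integral in \eqref{stokes} is at most $Cx(r(T))e^T$. This tends to zero as $T\to\infty$, by Proposition \ref{key} (1).

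\medskip\noindent\emph{Step 4: the boundary term.} On $\mm$ we have $r=r_0$, $x=1$ and $\lambda=0$. By \eqref{flux},
$$
\langle\XX,\nu_0\rangle=\alpha\left[\Psi(H)+\Psi'(H)(\alpha H_0-H)\right]-\alpha\Psi\left(\hat H(r_0)\right)+O(\ep).
$$
Where $\alpha\ge0$, the first term is at most $\Psi((H_0)_+)$, because $\alpha\le1$ and $\Psi$ is convex, nondecreasing and nonnegative. Where $\alpha<0$, it is at most $C\alpha_-$. Thus Lemma \ref{limits} (3) gives
$$
\limsup\int_{\mm}\langle\XX,\nu_0\rangle\,d\mu\le\int_{\mm}\Psi\left((H_0)_+\right)d\mu-\Psi\left(\hat H(r_0)\right)|\partial\bb_{r_0}|.
$$
We combine this with \eqref{stokes}, \eqref{bulk} and Step 3, and let $T\to\infty$.
\cvd

\subsection{Conclusion}

Recall that $|\partial\bb_{r_0}|=\ar(\Omega)$, and define $r_1$ by $|\bb_{r_1}|=|\Omega|$. By Lemma \ref{hull}, $r_1\le r_0$, with equality exactly when $\Omega$ is a geodesic ball. In particular, balls give equality in all our inequalities.

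\bigskip\noindent\emph{Proof of Theorem \ref{main}.}
Apply Proposition \ref{int} in case (b) and let $\theta(r_0)\to0$. For every $K_0\in[K-1,K]$ we get
$$
\int_{\mm}(H_0)_+\,d\mu-\hat H(r_0)|\partial\bb_{r_0}|\ge K_0\left(|\Omega|-|\bb_{r_0}|\right).
$$
The choice $K_0=K$ is part (1). If equality holds there, the choice $K_0=K-1$ gives $|\Omega|\ge|\bb_{r_0}|$, so $\Omega$ is a ball.

The function $\hat H(r)|\partial\bb_r|-K|\bb_r|$ has derivative $(\hat H^2-E-K)|\partial\bb_r|$, which is positive by \eqref{big} and $K\le q^2$. So in part (1) we can replace $r_0$ by $r_1$, and the inequality becomes strict unless $r_1=r_0$. The volume terms then cancel, and this is part (2).
\cvd

\noindent\emph{Proof of Theorem \ref{will} (2) and (3).}
Part (2) is Proposition \ref{int} in case (a), in the limit $K_0\to0$. The function $\hat H(r)^2|\partial\bb_r|$ is strictly increasing, because $\hat H^2\ge m^2\kappa^2>2m(\kappa^2-1)\ge2E$. Replacing $r_0$ by $r_1$ as above, we obtain (3).
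\cvd

\noindent\emph{Proof of Theorem \ref{plane}.}
The inequality is Proposition \ref{int} in case (c), with $K_0=14$. If equality holds, the choice $K_0=13$ gives $|\Omega|\ge|\bb_{r_0}|$, so $\Omega$ is a ball.
\cvd

\end{document}
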